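\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathfrak G}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\wt}{{\tt wt}}
\newcommand{\D}{\mathsf D}
\newcommand{\Db}{\overline{\mathsf D}}
\newcommand{\J}{\mathsf J}
\newcommand{\pb}{\bar\pi}
\newcommand{\per}{\operatorname{per}}

\begin{document}

\title{Bumpless Pipe Dreams for Quantum K-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weigandt (2020) expressed double Grothendieck polynomials as sums over bumpless pipe dreams. We extend her formula to the quantum double Grothendieck polynomials, which represent Schubert classes in the equivariant quantum K-theory of the complete flag variety. The new formula also specializes to the one of Le, Ouyang, Tao, Restivo, and Zhang (2024) for quantum cohomology. A variant of it covers every partial flag variety of type A.

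The quantum formulas have cancellation, and we show that this is unavoidable. Unless the polynomial hierarchy collapses, there is no efficiently checkable, cancellation-free monomial formula even for the quantum Schubert polynomials of Grassmannian permutations.
\end{abstract}

\maketitle

\section{Introduction}

Bumpless pipe dreams (BPDs) first appeared in the formula of Lam, Lee, and Shimozono \cite{LLS} for double Schubert polynomials. Building on work of Lascoux \cite{Las}, Weigandt \cite[Theorem~1.1]{Wei} showed that allowing non-reduced BPDs produces the $\beta$-double Grothendieck polynomials of \cite{FK}. Her theorem now has a lattice model proof \cite{BS}, a back stable version \cite{LLS2}, and analogues for symplectic and orthogonal orbit closures \cite{HW,MMY}. In another direction, Le, Ouyang, Tao, Restivo, and Zhang \cite{QBPD} added dominoes and upward moving pipes to reduced BPDs. They obtained the quantum double Schubert polynomials of \cite{CF,KM}.

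Equivariant quantum K-theory contains both of these settings. Its Schubert classes are represented by the quantum double Grothendieck polynomials of Lenart and Maeno \cite{LM}, as was proved by Maeno, Naito, and Sagaki \cite{MNS}. Equivariant Pieri rules for these classes were found recently \cite{FGLX,NNS,Sam}. To our knowledge, no pipe dream formula for the polynomials themselves was known. We give one which contains the formulas of \cite{Wei} and \cite{QBPD}. We then extend it to partial flag varieties and show that its cancellation cannot be removed.

\subsection{Quantum bumpless pipe dreams}\label{s:def}

Rows are numbered from the top. Pipes travel from the east boundary to the south boundary. The six tiles of \cite{Wei} are the blank, horizontal, vertical, and crossing tiles, the {\bf downward elbow} (joining east to south), and the {\bf upward elbow} (joining north to west). Dominoes and upward motion are taken from \cite{QBPD}. In K-theory, however, several pipes may have to climb through the same rows at once (see Remark~\ref{rem:forced}), so we give each climb its own column.

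Suppose pipes enter a column from the east in a set of rows $T$. Take $k\in T$, and let $l\geq 1$ be the nearest row above $k$ which is not in $T$, assuming there is one. In the {\bf lift from $k$ to $l$}, the pipe in row $k$ climbs to row $l$, crossing the pipes in between, and leaves to the west. All other pipes run straight across.

A {\bf strip} consists of the following data, with pipes matching along all shared edges.
\begin{enumerate}
\item A sequence of lifts, possibly empty, placed from east to west. Their starting rows strictly decrease.
\item West of these, a {\bf main column} made from the six tiles, with no pipe on its top edge. If a lift starts in row $k$, then the tile in row $k$ of the main column is its {\bf base}. A base must be blank or an upward elbow.
\item A set of disjoint {\bf dominoes}. A domino is a pair of vertically adjacent tiles of the main column, neither of them a base. Its lower tile is blank, and its upper tile is blank or an upward elbow.
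\end{enumerate}
A tile of the main column is {\bf free} if it is neither a base nor part of a domino. The strip is {\bf open} if a pipe meets the bottom edge of its main column, and {\bf closed} otherwise.

Each crossing has a lower and an upper entrance, and a lower and an upper exit. Crossings in main columns have {\bf type A}. Listing the lower one first, their entrances are (east, south is an exit) as follows:
\[
\begin{array}{c|cc}
 & \text{entrances (lower, upper)} & \text{exits (lower, upper)}\\ \hline
\text{type A} & \text{(east, north)} & \text{(south, west)}\\
\text{type B} & \text{(south, east)} & \text{(west, north)}
\end{array}
\]
Here the crossings of {\bf type B} are those in lifts. Cut the pipes at every crossing. A {\bf labeling} assigns an integer to each piece, so that each crossing takes one of the forms below, where $c<d$.
\begin{equation}\label{eq:labels}
\begin{array}{c|cc|c}
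\text{type} & \text{entrances} & \text{exits} & \text{weight}\\ \hline
\text{A or B} & (c,d) & (d,c) & 1\\
\text{A} & (c,d) & (c,d) & \beta\\
\text{B} & (d,c) & (d,c) & -\beta
\end{array}
\end{equation}

Fix $w\in S_n$. A {\bf quantum bumpless pipe dream} for $w$ consists of $n$ matching open strips of height $n$, numbered from west to east, together with a labeling such that
\begin{enumerate}
\item for each $i$, a piece labeled $w(i)$ meets the east boundary in row $i$, and
\item for each $j$, the piece at the bottom of strip $j$ is labeled $j$.
\end{enumerate}
We denote the set of these by ${\sf QPipes}(w)$.

\subsection{The formula for quantum $\beta$-double Grothendieck polynomials}

Let $x\oplus y=x+y+\beta xy$. Set $q_0=0$, $E_{-1}=0$, $E_0=1$, and
\begin{equation}\label{eq:E}
E_k(y)=(x_k\oplus y)E_{k-1}(y)+q_{k-1}\bigl(1+\beta(x_k\oplus y)\bigr)E_{k-2}(y).
\end{equation}
The {\bf quantum $\beta$-double Grothendieck polynomial} of $w\in S_n$ is
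\[
\G^q_w=\pi_{ww_0}\bigl(E_{n-1}(y_1)E_{n-2}(y_2)\cdots E_0(y_n)\bigr).
\]
Here $w_0$ is the longest permutation, and $\pi_{ww_0}$ is a K-theoretic divided difference operator in the $y$ variables (see Section~\ref{s:ops}).

At $q=0$ this is the $\beta$-double Grothendieck polynomial. At $\beta=0$, with $y$ replaced by $-y$, it is the quantum double Schubert polynomial. The Lenart--Maeno polynomial $\G^Q_w$ is obtained by the substitution
\begin{equation}\label{eq:sub}
\beta\mapsto-1,\qquad q_k\mapsto Q_k,\qquad 1-x_k\mapsto\frac{1-Q_k}{1-Q_{k-1}}(1-x_k),
\end{equation}
where $Q_0=0$ (see Lemma~\ref{lem:LM}).

Put $a_{ij}=x_i\oplus y_j$ and $b_{ij}=1+\beta a_{ij}$. The weight $\wt(\mathcal P)$ is the product of the crossing weights (\ref{eq:labels}) and the following factors from each strip $j$.
\begin{equation}\label{eq:weights}
\begin{array}{l|c}
\text{free blank tile in row $i$} & a_{ij}\\
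\text{free upward elbow in row $i$} & b_{ij}\\
\text{upward elbow which is a base or lies in a domino} & \beta\\
\text{domino in rows $k-1$ and $k$} & q_{k-1}\,b_{kj}\\
\text{lift from $k$ to $l$} & -q_lq_{l+1}\cdots q_{k-1}\,b_{kj}
\end{array}
\end{equation}

\begin{theorem}\label{thm:main}
For every $w\in S_n$,
\[\G^q_w=\sum_{\mathcal P\in{\sf QPipes}(w)}\wt(\mathcal P).\]
\end{theorem}

The proofs in \cite{Wei} and \cite{QBPD} use transition equations. Ours removes one $y$ variable at a time, and it does not assume either earlier result.

\begin{example}
There are three quantum BPDs for $312$. We shade the lifts and mark their bases with a star.
\[
\begin{tikzpicture}[x=1.5em,y=1.5em]
\draw[step=1,gray,thin] (0,0) grid (3,3);
\draw[thick] (0,0) rectangle (3,3);
\draw[thick,rounded corners,blue] (3,2.5)--(2.5,2.5)--(2.5,0);
\draw[thick,rounded corners,blue] (3,1.5)--(.5,1.5)--(.5,0);
\draw[thick,rounded corners,blue] (3,.5)--(1.5,.5)--(1.5,0);
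\end{tikzpicture}
\hspace{3em}
\begin{tikzpicture}[x=1.5em,y=1.5em]
\fill[gray!25] (2,0) rectangle (3,3);
\draw[step=1,gray,thin] (0,0) grid (4,3);
\draw[thick] (0,0) rectangle (4,3);
\draw[thick,rounded corners,blue] (4,2.5)--(3.5,2.5)--(3.5,0);
\draw[thick,rounded corners,blue] (4,1.5)--(2.5,1.5)--(2.5,2.5)--(.5,2.5)--(.5,0);
\draw[thick,rounded corners,blue] (4,.5)--(1.5,.5)--(1.5,0);
\node at (1.75,1.25) {$*$};
\end{tikzpicture}
\hspace{3em}
\begin{tikzpicture}[x=1.5em,y=1.5em]
\fill[gray!25] (2,0) rectangle (3,3);
\draw[step=1,gray,thin] (0,0) grid (4,3);
\draw[thick] (0,0) rectangle (4,3);
\draw[thick,rounded corners,blue] (4,2.5)--(3.5,2.5)--(3.5,0);
\draw[thick,rounded corners,blue] (4,1.5)--(2.5,1.5)--(2.5,2.5)--(1.5,2.5)--(1.5,1.5)--(.5,1.5)--(.5,0);
\draw[thick,rounded corners,blue] (4,.5)--(1.5,.5)--(1.5,0);
\node at (1.75,1.25) {$*$};
\end{tikzpicture}
\]
Hence $\G^q_{312}=a_{11}a_{12}-q_1b_{22}-\beta q_1a_{11}b_{22}=a_{11}a_{12}-q_1b_{11}b_{22}$.
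\end{example}

\subsection{Partial flag varieties}

Kato \cite{Kato} passes from complete to partial flag varieties by setting some $Q_k$ equal to $1$. The substitution (\ref{eq:sub}) has poles there. We remove them by enlarging the diagrams.

A {\bf border} is a wiring diagram on $n$ rows, built from east to west in stages $k=2,\ldots,n$. At stage $k$ we either do nothing or choose some $l<k$. In the second case we place type A crossings between the rows
\[(k,k-1),\ (k-1,k-2),\ \ldots,\ (l+1,l),\]
followed by type B crossings between the rows $(l+2,l+1),\ldots,(k,k-1)$. Such a stage has weight $Q_l\cdots Q_{k-1}$.

Define ${\sf BPipes}(w)$ in the same way as ${\sf QPipes}(w)$, but attach a border east of strip $n$ and read $w$ on the new east boundary. The weight $\wt'$ is the product of the stage weights with the factors (\ref{eq:labels}) and (\ref{eq:weights}) at $\beta=-1$, with two changes. A domino now has weight $Q_{k-1}b_{k-1,j}$, and a lift has weight $-Q_l\cdots Q_{k-1}b_{lj}$.

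Fix $\mathbf n=(0=n_0<n_1<\cdots<n_p<n_{p+1}=n)$. Let $\mathcal S_j$ be the tautological bundle of rank $n_j$ on the corresponding partial flag variety. Its equivariant quantum K-theoretic Schubert classes have polynomial representatives $\G^{\mathbf n}_w$ \cite{AHMOX}, which we recall in Section~\ref{s:polys}. They are written in variables $e_{ij}$ standing for $\wedge^i(\mathcal S_j/\mathcal S_{j-1})$, where $1\leq j\leq p$ and $1\leq i\leq n_j-n_{j-1}$.

\begin{theorem}\label{thm:partial}
For every $w\in S_n$,
\[\G^Q_w=\sum_{\mathcal P\in{\sf BPipes}(w)}\wt'(\mathcal P).\]
If we set $Q_k=1$ for all $k\geq1$ outside $\{n_1,\ldots,n_p\}$, this sum becomes the image of $\G^{\mathbf n}_w$ under the injective substitution
\begin{equation}\label{eq:esub}
e_{ij}\mapsto(1-Q_{n_j})\prod_{k=n_j-i+1}^{n_j}(1-x_k).
\end{equation}
\end{theorem}

So for partial flags, the row variables correspond to ratios of exterior powers rather than to Chern roots. The sum is a polynomial in the $e_{ij}$, but its individual terms need not be.

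\subsection{Cancellation}

Weigandt's formula has no cancellation. The formula of \cite{QBPD} does, as its authors point out, and so does ours. The best one could hope for is a cancellation-free quantum formula. A small example rules out any such formula with weights of the usual shape.

\begin{example}
At $\beta=0$, Theorem~\ref{thm:main} gives
\[\G^q_{3142}=a_{11}a_{12}(a_{21}+a_{32})+q_1a_{12}-q_1a_{32}.\]
The coefficient of $q_1$ is $x_1-x_3$. Suppose this polynomial is written as a sum of terms $\pm q^{\mathbf d}\prod(x_i+y_j)$. Then some term $\pm q_1(x_i+y_j)$ occurs, and its monomial $q_1y_j$ has to cancel.
\end{example}

Changing the shape of the formula does not help. Let $\Sch^q_w$ be the quantum Schubert polynomial of \cite{FGP}, which is $\G^q_w$ at $\beta=0$ and $y=0$. By a {\bf cancellation-free formula} we mean an expression for $\Sch^q_w$ as a sum over objects weighted by signed monomials, such that
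\begin{enumerate}
\item the objects have size polynomial in $n$,
\item given $w$, they can be recognized and weighed in polynomial time, and
\item no two objects for the same $w$ have opposite weights.
\end{enumerate}

\begin{theorem}\label{thm:hard}
Take as input a Grassmannian permutation $w$ in one-line notation and a monomial $\mathbf m$ in $x$ and $q$ with exponents in unary.
\begin{enumerate}
\item Computing the sign of the coefficient of $\mathbf m$ in $\Sch^q_w$ is $\#\mathsf P$-hard under Turing reductions.
\item If the problem of deciding whether this coefficient is zero lies in the polynomial hierarchy, then the hierarchy collapses.
\end{enumerate}
In particular, unless the polynomial hierarchy collapses, there is no cancellation-free formula for $\Sch^q_w$, and hence none for $\G^q_w$.
\end{theorem}

For ordinary Schubert polynomials, the same vanishing problem can be solved in polynomial time \cite{ARY}. The idea of excluding combinatorial formulas in this way is due to Ikenmeyer, Pak, and Panova \cite{IPP}.

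\subsection{Organization}

Section~\ref{s:background} fixes notation and recalls the polynomials $\G^Q_w$ and $\G^{\mathbf n}_w$. Section~\ref{s:straight} proves straightening identities for products of the $E_k$. We prove Theorem~\ref{thm:main} in Section~\ref{s:branch}, Theorem~\ref{thm:partial} in Section~\ref{s:border}, and Theorem~\ref{thm:hard} in Section~\ref{s:cancel}.

\section{Background}\label{s:background}

\subsection{Divided difference operators}\label{s:ops}

Let $R=\mathbb Z[\beta,x_1,x_2,\ldots,q_1,q_2,\ldots]$, and let $\mathfrak q\subseteq R$ be the ideal generated by the $q_k$. We abbreviate
\[[k]=\{1,\ldots,k\},\qquad X_k=1+\beta x_k,\qquad z=1+\beta y,\qquad z_j=1+\beta y_j,\]
so that $b_{kj}=X_kz_j$. Let $s_i$ exchange $y_i$ and $y_{i+1}$. Define $R$-linear operators
\[
\pi_if=\frac{z_{i+1}f-z_i\,s_if}{y_i-y_{i+1}},\qquad
\pb_if=(\pi_i+\beta)f=z_i\,\frac{f-s_if}{y_i-y_{i+1}}.
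\]
We have $\pi_i^2=-\beta\pi_i$, and each of the two families satisfies the braid and commutation relations. Thus $\pi_\sigma=\pi_{i_1}\cdots\pi_{i_\ell}$ does not depend on the reduced word $\sigma=s_{i_1}\cdots s_{i_\ell}$. Moreover,
\begin{equation}\label{eq:hecke}
(\pi_\sigma\pb_i,\ \pi_\sigma\pi_i)=
\begin{cases}
(\pi_{\sigma s_i}+\beta\pi_\sigma,\ \pi_{\sigma s_i})&\text{if }\sigma(i)<\sigma(i+1),\\
(0,\ -\beta\pi_\sigma)&\text{if }\sigma(i)>\sigma(i+1).
\end{cases}
\end{equation}
For $1\leq i<r$, the braid relations give
\begin{equation}\label{eq:shift}
(\pi_1\cdots\pi_r)\pi_i=\pi_{i+1}(\pi_1\cdots\pi_r),\qquad
(\pi_r\cdots\pi_1)\pi_{i+1}=\pi_i(\pi_r\cdots\pi_1).
\end{equation}
Since $\pi_i=\pb_i-\beta$, these remain true if we put bars on all operators inside the parentheses. Directly from the definitions,
\begin{equation}\label{eq:basic}
\pb_is_i=-\pb_i,\qquad \pi_i(z_if)=z_{i+1}\pb_if,\qquad \pi_1(a_{k1})=1,\qquad \pb_1(a_{k1})=b_{k1}.
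\end{equation}
Both operators commute with multiplication by $s_i$-invariant polynomials, and $\pb_i$ kills such polynomials.

For $f\in R[y_1,\ldots,y_r]$ and $g\in R[y_1,\ldots,y_s]$, write
\[f\otimes g=f(y_1,\ldots,y_r)\,g(y_{r+1},\ldots,y_{r+s}).\]
Every $E_k$, including $E_0$, counts as a polynomial in one variable. Let
\[E_{k\searrow l}=E_k\otimes E_{k-1}\otimes\cdots\otimes E_l,\]
which is the empty product if $k<l$. On polynomials in $r+1$ variables, define
\[
\D=\pi_r\cdots\pi_1,\qquad \Db=\pb_r\cdots\pb_1,\qquad
\J=\sum_{i=1}^r(\pb_{i-1}\cdots\pb_1)(\pi_r\cdots\pi_{i+1}).
\]
The value of $r$ will always be determined by the argument.

\begin{lemma}\label{lem:ops}
Let $f\in R[y_1,\ldots,y_{r+1}]$, $a=a_{k,r+1}$, and $b=b_{k,r+1}$. Then
\[\Db f=\D f+\beta\J f,\qquad \D(b_{k1}f)=b\,\Db f,\qquad \D(a_{k1}f)=a\,\D f+b\,\J f.\]
\end{lemma}
\begin{proof}
The first identity is a telescoping sum. The second follows from the second identity in (\ref{eq:basic}). Together they give
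\[\beta\D(a_{k1}f)=b\,\Db f-\D f=\beta(a\,\D f+b\,\J f).\qedhere\]
\end{proof}

\subsection{Representatives of Schubert classes}\label{s:polys}

In this subsection $\beta=-1$. The Lenart--Maeno polynomial is $\G^Q_w=\pi_{ww_0}(L_{n-1}\otimes\cdots\otimes L_0)$, where
\[L_k(y)=\sum_{I\subseteq[k]}(-z)^{|I|}\prod_{i\in I}X_i\prod_{i\in I,\ i+1\notin I}(1-Q_i).\]
By \cite{MNS}, it represents the Schubert class $\mathcal O^w$ in the equivariant quantum K-ring of the complete flag variety.

\begin{lemma}\label{lem:LM}
Set $q_k=Q_kX_k/X_{k+1}$ in (\ref{eq:E}). Then for $k\geq1$,
\begin{align}
L_k&=L_{k-1}-(1-Q_k)X_kzE_{k-1}, & E_k&=L_{k-1}-X_kzE_{k-1},\label{eq:L1}\\
L_k&=E_k+Q_kX_kzE_{k-1}, & (1-Q_k)E_k&=L_k-Q_kL_{k-1}.\label{eq:L2}
\end{align}
Also, the substitution (\ref{eq:sub}) takes $\G^q_w$ to $\G^Q_w$.
\end{lemma}
\begin{proof}
Let $E'_k$ be $L_k$ with $Q_k$ set to $0$. Separating the subsets which contain $k$ gives (\ref{eq:L1}) with $E'$ in place of $E$, and (\ref{eq:L2}) follows from this. Hence
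\[E'_k=(1-X_kz)E'_{k-1}+Q_{k-1}X_{k-1}zE'_{k-2},\]
so $E'_k=E_k$. Eliminating $E_{k-1}$ instead gives
\[L_k=L_{k-1}-\frac{1-Q_k}{1-Q_{k-1}}X_kz\,(L_{k-1}-Q_{k-1}L_{k-2}).\]
This is the image of (\ref{eq:E}) under (\ref{eq:sub}).
\end{proof}

For partial flags, set $U_0=1$. For $1\leq j\leq p$ and $m=n_j-n_{j-1}$, let
\begin{equation}\label{eq:U}
U_j=\Bigl(1+\sum_{i=1}^m(-z)^ie_{ij}\Bigr)U_{j-1}
+(-z)^me_{mj}\,\frac{Q_{n_{j-1}}}{1-Q_{n_{j-1}}}\,(U_{j-1}-U_{j-2}).
\end{equation}
The last term is absent for $j=1$. Define
\[\G^{\mathbf n}_w=\pi_{ww_0}\prod_{j=1}^p\ \prod_{k=n_j}^{n_{j+1}-1}U_j(y_{n-k}).\]
The quantum K Whitney relations, conjectured in \cite{GMSXZZ} and proved in \cite{HK,AHMOX}, say that $U_j$ represents $\sum_i(-z)^i\wedge^i\mathcal S_j$. By \cite{AHMOX}, the double product represents the class of the Schubert point, and the operators $\pi_i$ produce the other Schubert classes from it. Here $1-y_i$ stands for the torus character $\mathrm e^{-\epsilon_i}$. So $\G^{\mathbf n}_w$ represents the Schubert class of the coset of $w$. These geometric facts explain our theorems but are not used in the proofs.

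\section{Straightening}\label{s:straight}

A set of pipes will correspond to a product of $E_k$'s with strictly decreasing indices. In this section we deal with products in which an index is repeated. Let $E^*_j=E_j+\beta q_jE_{j-1}$.

\begin{lemma}\label{lem:two}
For $j\geq0$, we have
\begin{gather}
\pi_1\bigl((E_j+\beta E_{j+1})\otimes E^*_j\bigr)=0,\label{eq:kill}\\
E_j\otimes E_j=\pi_1\bigl(E_{j+1}\otimes E_j+q_j(E_j+\beta E_{j+1})\otimes E_{j-1}\bigr).\label{eq:double}
\end{gather}
\end{lemma}
\begin{proof}
By (\ref{eq:E}), $E_j+\beta E_{j+1}=X_{j+1}zE^*_j$. By (\ref{eq:basic}),
\[\pi_1(zE_j^*\otimes E_j^*)=z_2\pb_1(E_j^*\otimes E_j^*)=0.\]
This proves (\ref{eq:kill}). To get (\ref{eq:double}), expand (\ref{eq:kill}), use $\pi_1(E_j\otimes E_j)=-\beta E_j\otimes E_j$, and divide by $\beta$.
\end{proof}

Inside a longer product, (\ref{eq:double}) can create new repetitions, and applying it again need not terminate. The next lemma gets around this. Fix $l\geq0$ and $s\geq1$. For a word $\epsilon\in\{0,1\}^s$, write
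\[\langle\epsilon\rangle=E_{l+s-1+\epsilon_1}\otimes E_{l+s-2+\epsilon_2}\otimes\cdots\otimes E_{l+\epsilon_s}.\]

\begin{lemma}\label{lem:vanish}
Let $\Phi:R[y_1,\ldots,y_s]\to R[y_1,y_2,\ldots]$ be $R$-linear, with $\Phi\pi_i=\pi_{i+1}\Phi$ for $1\leq i<s$. Suppose there are $\kappa\in\mathfrak q$ and $\kappa'\in R$ such that
\[\Phi\langle1\delta\rangle=\kappa\,\Phi\langle0\delta\rangle\quad\text{and}\quad
\Phi\langle\delta0\rangle=\kappa'\,\Phi\langle\delta1\rangle\]
for all $\delta\in\{0,1\}^{s-1}$. Then $\Phi\langle\epsilon\rangle=0$ for all $\epsilon$.
\end{lemma}
\begin{proof}
Let $N$ be the smallest $R$-module which contains every $\Phi\langle\epsilon\rangle$ and is stable under all $\pi_i$. We claim that $\Phi\langle\epsilon\rangle\in\mathfrak qN$.

If $\epsilon$ contains a $1$, we induct on the position of its first $1$. When $\epsilon_1=1$, the claim holds because $\kappa\in\mathfrak q$. Suppose the first $1$ is in position $i+1$. Then factors $i$ and $i+1$ both equal $E_j$, where $j=l+s-i$. By (\ref{eq:double}),
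\[\langle\cdots01\cdots\rangle=\pi_i\bigl(\langle\cdots11\cdots\rangle+q_j\langle\cdots00\cdots\rangle+\beta q_j\langle\cdots10\cdots\rangle\bigr).\]
Applying $\Phi$ completes the inductive step. Finally, $\Phi\langle0\cdots00\rangle=\kappa'\Phi\langle0\cdots01\rangle$, which proves the claim.

It follows that $N\subseteq\mathfrak qN$, and so $N\subseteq\mathfrak q^mN$ for all $m$. Since $N$ consists of polynomials, $N=0$.
\end{proof}

We use this twice. The first application accounts for lifts.

\begin{lemma}\label{lem:lift}
Let $l,s\geq0$ and $k=l+s-1$. For any polynomial $g$,
\[\Db(E_{k+1}\otimes E_k\otimes E_{k\searrow l}\otimes g)
=q_l\cdots q_k\;\pi_1\cdots\pi_s\,\Db(E_{k+1\searrow l-1}\otimes g).\]
\end{lemma}
\begin{proof}
We induct on $s$. For $s=0$ the two sides are identical. Let $s\geq1$, and put $\Psi(u)=\Db(E_{k+1}\otimes u\otimes g)$ for $u\in R[y_1,\ldots,y_{s+1}]$. By (\ref{eq:shift}), $\Psi$ commutes with $\pi_1,\ldots,\pi_s$. Define
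\[\Phi(f)=\pi_1\cdots\pi_s\Psi(f\otimes E^*_l).\]
Then $\Phi\pi_i=\pi_{i+1}\Phi$ for $i<s$, again by (\ref{eq:shift}). We have $\Phi\langle1\delta\rangle=0$, since $\pb_1$ kills $E_{k+1}\otimes E_{k+1}$. We have $\Phi\langle\delta0\rangle=-\beta\Phi\langle\delta1\rangle$ by (\ref{eq:kill}), applied with $\pi_s$. So Lemma~\ref{lem:vanish} applies.

Now use the inductive hypothesis for $l+1$, $s-1$, and $E_l\otimes g$. The left side of the lemma becomes
\[q_{l+1}\cdots q_k\;\pi_1\cdots\pi_{s-1}\Psi(E_{k\searrow l}\otimes E_l).\]
By (\ref{eq:double}),
\[E_{k\searrow l}\otimes E_l=\pi_s\bigl(\langle0\cdots01\rangle\otimes E^*_l+q_lE_{k\searrow l-1}\bigr).\]
The first term contributes a multiple of $\Phi\langle0\cdots01\rangle=0$. The second gives the right side.
\end{proof}

The second application accounts for borders. By (\ref{eq:shift}), we may define
\[\theta_r=(\pb_1\cdots\pb_r)(\pi_{r-1}\cdots\pi_1)=(\pi_r\cdots\pi_2)(\pb_1\cdots\pb_r).\]

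\begin{lemma}\label{lem:theta}
For $1\leq s\leq k$, we have
\[(\pb_1\cdots\pb_{s+1})(\pi_s\cdots\pi_2)(E_k\otimes E_{k\searrow0})=\theta_{s+1}E_{k+1\searrow0}.\]
\end{lemma}
\begin{proof}
Let $l=k-s$. For $f\in R[y_1,\ldots,y_s]$, put
\[\Phi(f)=\theta_{s+1}\bigl((E_k+\beta E_{k+1})\otimes f\otimes E_{l\searrow0}\bigr).\]
Applying (\ref{eq:double}) to the first two factors, we see that the two sides of the lemma differ by $q_k\Phi\langle01\cdots1\rangle$. So it suffices to check the hypotheses of Lemma~\ref{lem:vanish}.

By (\ref{eq:shift}), $\theta_{s+1}$ commutes with $\pi_2,\ldots,\pi_s$. Hence $\Phi\pi_i=\pi_{i+1}\Phi$ for $i<s$. The first expression for $\theta_{s+1}$ ends in $\pi_1$, so (\ref{eq:kill}) gives $\Phi\langle1\delta\rangle=-\beta q_k\Phi\langle0\delta\rangle$. The second ends in $\pb_{s+1}$, which kills $E_l\otimes E_l$. So $\Phi\langle\delta0\rangle=0$.
\end{proof}

\section{Branching on quantum bumpless pipe dreams}\label{s:branch}

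For a set of rows $T=\{t_1>\cdots>t_r\}$, let
\[F_T=E_{t_1-1}\otimes\cdots\otimes E_{t_r-1}.\]
In particular, $\G^q_w=\pi_{ww_0}F_{[n]}$. The {\bf east} and {\bf west boundaries} of a strip are the sets of rows in which pipes meet those sides.

\subsection{Closed strips}

We first note that open strips reduce to closed ones.

\begin{lemma}\label{lem:open}
An open strip of given height with east boundary $T$ is specified by an element $t\in T$ and an arbitrary closed strip of height $t-1$ with east boundary $T\cap[t-1]$. The pipe in row $t$ turns south and crosses all pipes below it.
\end{lemma}
\begin{proof}
Follow the pipe on the bottom edge upward. It passes through vertical and crossing tiles until it reaches a downward elbow, say in row $t$. None of these tiles is a base or part of a domino. So all lifts and dominoes lie above row $t$, and $t\in T$. The elbow has no pipe on its top edge, so the rows above it form a closed strip. The converse is clear.
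\end{proof}

Let $\mathcal C$ be a closed strip with $r$ pipes. View it as a wiring diagram, with positions $1,\ldots,r$ counted from the bottom. List its crossings from east to west, following the direction of travel along each vertical segment. For a crossing of positions $i$ and $i+1$, record $\pb_i$ if it has type A and $\pi_i$ if it has type B. Let $h(\mathcal C)$ be the product of these operators, written from left to right. Distinct vertical segments of the main column involve disjoint sets of positions, so their order does not matter.

Let $\wt_0(\mathcal C)$ be the product of the factors (\ref{eq:weights}) with $j=r+1$, and let $W(\mathcal C)$ be the west boundary. For $T\subseteq[k]$, define
\[Z_k(T)=\sum_{\mathcal C}\wt_0(\mathcal C)\,h(\mathcal C)F_{W(\mathcal C)},\]
summed over closed strips of height $k$ with east boundary $T$. For $k\geq1$, let $\overline Z_k(T)$ be the part of this sum in which the bottom tile is a free blank or a free upward elbow, with the weight of that tile changed to $1$ or $\beta$ respectively.

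\begin{proposition}\label{prop:closed}
Let $T\subseteq[k]$. Then $Z_k(T)=\D(E_k\otimes F_T)$. If $k\geq1$, then $\overline Z_k(T)=\Db(E_{k-1}\otimes F_T)$.
\end{proposition}
\begin{proof}
We induct on $k$. For $k=0$, both sides equal $1$. Let $k\geq1$ and $T=\{t_1>\cdots>t_r\}$. Write $a=a_{k,r+1}$ and $b=b_{k,r+1}$. By (\ref{eq:E}) and Lemma~\ref{lem:ops},
\begin{equation}\label{eq:step}
\D(E_k\otimes F_T)=\D(a_{k1}E_{k-1}\otimes F_T)+q_{k-1}b\,\Db(E_{k-2}\otimes F_T).
\end{equation}

\noindent Case 1: Suppose $k\notin T$.

The bottom tile is blank or an upward elbow, and it is not a base. First consider the strips in which it is free, and omit its weight. Those with a blank tile sum to $Z_{k-1}(T)=\D(E_{k-1}\otimes F_T)$. Above an upward elbow lies an open strip. So by Lemma~\ref{lem:open}, those with an elbow sum to
\[\sum_{i=1}^r\pb_{i-1}\cdots\pb_1\Bigl(E_{k-1}\otimes E_{t_1-1}\otimes\cdots\otimes E_{t_{i-1}-1}\otimes Z_{t_i-1}\bigl(T\cap[t_i-1]\bigr)\Bigr).\]
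By induction, the last factor is $\D(E_{t_i-1}\otimes\cdots\otimes E_{t_r-1})$. Hence this sum is $\J(E_{k-1}\otimes F_T)$. Lemma~\ref{lem:ops} now gives the formula for $\overline Z_k(T)$. It also shows that, with the weights $a$ and $b$ restored, these strips contribute the first term of (\ref{eq:step}) to $Z_k(T)$.

The remaining strips have a domino in rows $k-1$ and $k$. If $k\geq2$, they contribute $q_{k-1}b\,\overline Z_{k-1}(T)$. By induction, this is the second term of (\ref{eq:step}). If $k=1$, there are no such strips and that term is zero.

\smallskip
\noindent Case 2: Suppose $k\in T$.

The bottom tile is a base or has a pipe on its east edge, so $\overline Z_k(T)=0$. Also $\Db(E_{k-1}\otimes F_T)=0$, since the first two factors are equal.

Let $T_0=T-\{k\}$. By (\ref{eq:basic}), the right side of (\ref{eq:step}) equals
\begin{equation}\label{eq:step2}
E_{k-1}\otimes\D(E_{k-1}\otimes F_{T_0})-q_{k-1}b\,\Db(E_{k-1}\otimes E_{k-2}\otimes F_{T_0}).
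\end{equation}
If no lift starts in row $k$, then the bottom tile is horizontal. These strips contribute $E_{k-1}\otimes Z_{k-1}(T_0)$, which is the first term of (\ref{eq:step2}).

Let $l\geq0$ be the largest integer less than $k$ which is not in $T$, and let $s=k-1-l$. Then $F_{T_0}$ begins with $E_{k-2\searrow l}$, so Lemma~\ref{lem:lift} applies to the second term of (\ref{eq:step2}). If $l=0$, that term vanishes because $q_0=0$, and no lift from row $k$ exists. If $l\geq1$, put $T_1=T_0\cup\{l\}$. The term becomes
\[-q_l\cdots q_{k-1}\,b\;\pi_1\cdots\pi_s\,\Db(E_{k-1}\otimes F_{T_1})
=-q_l\cdots q_{k-1}\,b\;\pi_1\cdots\pi_s\,\overline Z_k(T_1),\]
where we have applied Case 1 to $T_1$.

This is the contribution of the strips with a lift from row $k$. Indeed, that lift comes first, ends in row $l$, and has operator $\pi_1\cdots\pi_s$. Deleting it leaves an arbitrary closed strip with east boundary $T_1$ whose bottom tile is a free blank or a free upward elbow. As a base, that tile has weight $1$ or $\beta$ respectively.
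\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We read the labels on a boundary from bottom to top.

\begin{proposition}\label{prop:branch}
Let $T\subseteq[n]$ have $m\geq1$ elements, and let $\sigma\in S_m$. Then
\[\pi_\sigma F_T=\sum_{\mathcal C}\wt(\mathcal C)\,\pi_{\tau(\mathcal C)}F_{W(\mathcal C)}.\]
The sum is over labeled open strips of height $n$ with east boundary $T$, east labels $\sigma$, and bottom label $m$. The weight is computed with $j=m$, and $\tau(\mathcal C)\in S_{m-1}$ lists the west labels.
\end{proposition}
\begin{proof}
Write $T=\{t_1>\cdots>t_m\}$ and $i=\sigma^{-1}(m)$. Obtain $\sigma'\in S_{m-1}$ by deleting the entry $m$ from $\sigma$. Then $\pi_\sigma=\pi_{\sigma'}\pi_{m-1}\cdots\pi_i$. By Proposition~\ref{prop:closed},
\begin{equation}\label{eq:branch}
\pi_\sigma F_T=\pi_{\sigma'}\Bigl(E_{t_1-1}\otimes\cdots\otimes E_{t_{i-1}-1}\otimes Z_{t_i-1}\bigl(T\cap[t_i-1]\bigr)\Bigr).
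\end{equation}
The only $y$ variable in the weights $\wt_0$ here is $y_m$, so they commute with $\pi_{\sigma'}$. For each closed strip, multiply $\pi_{\sigma'}$ by the crossing operators one at a time. The rules (\ref{eq:hecke}) are exactly the rules (\ref{eq:labels}). So the result is the sum of $\pi_\tau$ over all labelings of the closed strip, weighted by their crossings.

Now take a labeled open strip as in the statement. Since $m$ is the largest label, a type A crossing with $m$ at its south exit also has $m$ at its north entrance. Such a crossing has weight $1$ and preserves the horizontal label. So the row $t$ of Lemma~\ref{lem:open} is $t_i$, and the labeled open strips correspond to the terms of (\ref{eq:branch}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The east labels of an element of ${\sf QPipes}(w)$ form the permutation $ww_0$. Starting from $\G^q_w=\pi_{ww_0}F_{[n]}$, apply Proposition~\ref{prop:branch} for $m=n,n-1,\ldots,1$.
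\end{proof}

\begin{remark}\label{rem:forced}
The coefficients in Proposition~\ref{prop:branch} are unique. Indeed, at $\beta=x=q=0$ the polynomials $\pi_\tau F_W$ become distinct Schubert polynomials in $y_1,\ldots,y_{m-1}$. So they are linearly independent over $R[y_m]$.

Take $T=\{3,4,5\}$ and $\sigma=312$. Exactly one labeled strip has west boundary $\{1,2\}$. It has lifts from $4$ to $2$ and from $3$ to $1$, and its weight is $-\beta q_1q_2^2q_3b_{33}b_{43}$. Two pipes climb from row $3$ to row $2$, which cannot happen in a single column of tiles. So no weighting of the columns of \cite{QBPD}, reduced or not, gives this branching rule.
\end{remark}

\subsection{Specializations}

Setting $q=0$ removes lifts and dominoes. At a type A crossing, the exit labels determine the entrance labels. So each BPD has exactly one labeling, which is the one used in \cite{Wei} to compute its Demazure product $w$. Exactly $\ell(w)$ crossings have weight $1$, and a BPD has equally many crossings and blank tiles. Thus
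\[\wt(\mathcal P)=\beta^{-\ell(w)}\prod_{\text{blank tiles}}\beta a_{ij}\prod_{\text{upward elbows}}b_{ij},\]
and we recover \cite[Theorem~1.1]{Wei}.

Now set $\beta=0$ instead. In a term of nonzero weight, all bases and domino tiles are blank, and labels are constant along pipes. At each crossing the larger label moves below the smaller one. Equivalently, no two pipes cross twice.

Consider a lift from $k$ to $l$. A pipe which it crosses cannot be lifted in the same strip, since the two would cross again. As the base is blank, the main column has horizontal tiles strictly between rows $l$ and $k$. Its tile in row $l$ is horizontal, or is the base of another lift of the same pipe. We may therefore slide all lifts into the main column. This gives a bijection with the diagrams of \cite{QBPD}. Its inverse cuts each upward segment into lifts at its vertical tiles. In \cite{QBPD}, the rows $l<i<k$ contribute $q_i$ and row $l$ contributes $-q_l$. So the weights agree after $y\mapsto-y$.

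\section{Borders and partial flag varieties}\label{s:border}

In this section, $\beta=-1$ and $q_k=Q_kX_k/X_{k+1}$, as in Lemma~\ref{lem:LM}. Then
\[q_l\cdots q_{k-1}b_{kj}=Q_l\cdots Q_{k-1}b_{lj}.\]
So the weights $\wt$ and $\wt'$ agree on strips.

\begin{proposition}\label{prop:border}
For $k\geq1$,
\[L_k\otimes E_{k-1\searrow0}=\Bigl(1+\sum_{r=1}^kQ_{k-r+1}\cdots Q_k\,\theta_r\Bigr)E_{k\searrow0}.\]
\end{proposition}
\begin{proof}
Let $B_k=X_kzE_{k-1}\otimes E_{k-1\searrow0}$. By (\ref{eq:L2}), the left side is $E_{k\searrow0}+Q_kB_k$. So we must show
\begin{equation}\label{eq:B}
B_k=\sum_{r=1}^kQ_{k-r+1}\cdots Q_{k-1}\,\theta_rE_{k\searrow0}.
\end{equation}
For $k=1$, this is the last identity in (\ref{eq:basic}). Let $k\geq2$. By (\ref{eq:E}) and (\ref{eq:basic}),
\[\pb_1(E_k\otimes E_{k-1})=X_kzE_{k-1}\otimes E_{k-1}-Q_{k-1}\pb_1(E_{k-1}\otimes X_{k-1}zE_{k-2}).\]
Hence $B_k=\theta_1E_{k\searrow0}+Q_{k-1}\pb_1(E_{k-1}\otimes B_{k-1})$. By induction, the last term is
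\[\sum_{s=1}^{k-1}Q_{k-s}\cdots Q_{k-1}\,(\pb_1\cdots\pb_{s+1})(\pi_s\cdots\pi_2)(E_{k-1}\otimes E_{k-1\searrow0}).\]
Lemma~\ref{lem:theta} now gives (\ref{eq:B}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Let $\Theta_k$ be the operator in Proposition~\ref{prop:border}, shifted to act on the last $k+1$ of the variables $y_1,\ldots,y_n$. Applying that proposition for $k=1,\ldots,n-1$ gives
\[\G^Q_w=\pi_{ww_0}\Theta_1\Theta_2\cdots\Theta_{n-1}F_{[n]}.\]
The last $k+1$ variables correspond to rows $k+1,k,\ldots,1$. So the terms of $\Theta_k$ are the choices at stage $k+1$ of a border, with $l=k+1-r$. By (\ref{eq:hecke}), $\pi_{ww_0}\Theta_1\cdots\Theta_{n-1}$ is the weighted sum of $\pi_\tau$ over labeled borders with east labels $ww_0$, where $\tau$ lists the west labels. Applying Theorem~\ref{thm:main} to each $\pi_\tau F_{[n]}$ proves the first statement.

Now set $Q_k=1$ for $k\geq1$ outside $\{n_1,\ldots,n_p\}$, and make the substitution (\ref{eq:esub}). It is injective, since the images of the $e_{ij}$ and the remaining $Q$ variables are algebraically independent. It suffices to show that $L_k=U_j$ for $n_j\leq k<n_{j+1}$.

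By (\ref{eq:L1}), $L_k=L_{k-1}$ whenever $Q_k=1$. So we only need $L_{n_j}=U_j$, which we prove by induction on $j$. It is clear for $j=0$. Let $j\geq1$ and $m=n_j-n_{j-1}$. Apply the first identity of (\ref{eq:L1}) once and the second $m-1$ times. This gives
\[L_{n_j}=\Bigl(1+\sum_{i=1}^{m-1}(-z)^ie_{ij}\Bigr)U_{j-1}+(-z)^me_{mj}E_{n_{j-1}}.\]
For $j=1$, we have $E_0=U_0$. For $j>1$, (\ref{eq:L2}) gives
\[E_{n_{j-1}}=U_{j-1}+\frac{Q_{n_{j-1}}}{1-Q_{n_{j-1}}}(U_{j-1}-U_{j-2}).\]
In both cases we obtain (\ref{eq:U}).
\end{proof}

\section{Cancellation is unavoidable}\label{s:cancel}

In this section $\beta=0$. Then $E_N(y)$ is the sum over all ways to cover $[N]$ by singletons $\{i\}$ of weight $x_i+y$ and pairs $\{i,i+1\}$ of weight $q_i$. We write $e_i$, $h_i$, and $s_\lambda$ for the elementary, complete, and Schur symmetric polynomials.

\subsection{Grassmannian permutations}

Let $\lambda$ be a partition with $N$ parts. Its Grassmannian permutation $w_\lambda\in S_{N+\lambda_1}$ has $w_\lambda(i)=i+\lambda_{N+1-i}$ for $i\leq N$ and is increasing afterward. We include a proof of the following standard fact.

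\begin{lemma}\label{lem:schur}
Specialize $x$ and $q$ to complex numbers, with $q_i=0$ for $i\geq N$. Write $E_N(y)=\prod_{i=1}^N(y+\zeta_i)$. Then $\Sch^q_{w_\lambda}=s_\lambda(\zeta_1,\ldots,\zeta_N)$.
\end{lemma}
\begin{proof}
The last $N$ entries of $w_\lambda w_0$ decrease. So $\pi_{w_\lambda w_0}=\pi_{\sigma'}\pi_{\sigma''}$, where $\sigma''$ reverses the last $N$ positions. Since $E_k$ is monic of degree $k$, the operator $\pi_{\sigma''}$ takes the factor $E_{N-1\searrow0}$ to $1$. Thus $\G^q_{w_\lambda}$ depends only on the $E_k$ with $k\geq N$. These do not change if we set all $q_i$ to $0$ and replace $x_1,\ldots,x_N$ by $\zeta_1,\ldots,\zeta_N$. Finally, the Schubert polynomial of $w_\lambda$ is $s_\lambda$.
\end{proof}

\subsection{Matchings as coefficients}

Let $\Gamma$ be a bipartite graph with vertex classes $V^+$ and $V^-$ and edge set $\mathcal E$. Given vertex weights $\mu(v)\in\{-1,0,1\}$, define
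\[M(\Gamma,\mu)=\sum_{\mathcal M}(-4)^{|\mathcal M|}\prod_{v\text{ unmatched}}\mu(v),\]
summed over all matchings $\mathcal M$ of $\Gamma$.

\begin{proposition}\label{prop:match}
Suppose $\Gamma$ has no isolated vertices. In polynomial time, one can compute a permutation $w_\lambda$ and a monomial $\mathbf m$ whose coefficient in $\Sch^q_{w_\lambda}$ is $(-1)^{|\mathcal E|}M(\Gamma,\mu)$.
\end{proposition}
\begin{proof}
\noindent{\bf Step 1: the variables.}
Divide $[N]$ into consecutive blocks. We use one block of size $5$ for each edge, and $\mu(v)+1$ blocks of size $1$ for each vertex $v$. Call the $x$ variables of the latter blocks the {\bf pendant variables} of $v$.

Set $q_i=0$ if $i$ ends a block or $i>N$. In each block of size $5$, set the first, second, and fifth $x$ variables to $0$. None of these variables will divide $\mathbf m$, so its coefficient is unaffected.

Now $E_N$ factors over the blocks. When discussing one edge, we index its variables as if its block were $\{1,\ldots,5\}$. Its factor is $y^5+C_1y^4+\cdots+C_5$, where
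\begin{align*}
C_1&=x_3+x_4, & C_2&=x_3x_4+q_2+q_3+\{q_1+q_4\},\\
C_3&=q_2x_4+\{q_1x_3+q_1x_4+q_4x_3\}, & C_4&=q_1(x_3x_4+q_3)+q_2q_4+\{q_1q_4\},\\
C_5&=q_1q_4x_3.
\end{align*}

\noindent{\bf Step 2: a grading.}
Let $m_v=2\deg(v)+\mu(v)+1\geq2$. Give the vertices the levels $\omega(v)=K,2K,3K,\ldots$, where $K=\max_vm_v$, so that $V^+$ receives the highest levels. Pendant variables of $v$ get degree $\omega(v)$. For an edge $uv$ with $u\in V^+$, set
\begin{gather*}
\deg x_3=\deg x_4=\omega(u),\qquad \deg q_2=\deg q_3=2\omega(u),\\
\deg q_1=\deg q_4=\omega(u)+\omega(v).
\end{gather*}
The braces above enclose the terms of less than top degree. The top degrees of $C_1,\ldots,C_5$ are
\[\omega(u),\quad 2\omega(u),\quad 3\omega(u),\quad 3\omega(u)+\omega(v),\quad 3\omega(u)+2\omega(v).\]

Give the remaining variables nonzero complex values. Multiply each by $t$ to the power of its degree, and let $t\to\infty$. Rescale $y$ by $t^{\omega(u)}$, and separately by $t^{\omega(v)}$. By continuity of roots, the edge $\alpha=uv$ contributes three numbers $\zeta$ of the form $t^{\omega(u)}(\xi^\alpha_i+o(1))$ and two of the form $t^{\omega(v)}(\eta^\alpha_i+o(1))$. Here
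\begin{gather*}
e_1(\xi^\alpha)=x_3+x_4,\qquad e_2(\xi^\alpha)=x_3x_4+q_2+q_3,\qquad e_3(\xi^\alpha)=q_2x_4,\\
e_1(\eta^\alpha)=\frac{q_1(x_3x_4+q_3)+q_2q_4}{q_2x_4},\qquad e_2(\eta^\alpha)=\frac{q_1q_4x_3}{q_2x_4}.
\end{gather*}
Let $\Xi_v$ consist of the pendant variables of $v$ and, for each edge $\alpha$ at $v$, the alphabet $\xi^\alpha$ if $v\in V^+$ or $\eta^\alpha$ if $v\in V^-$.

\smallskip
\noindent{\bf Step 3: the partition and the monomial.}
Let $\nu^v$ be $(m_v-1,1)$ if $v\in V^+$, and its conjugate if $v\in V^-$. Pad it with zeros to length $|\Xi_v|$, and add $\omega(v)$ to every part. Call the result $\lambda^v$. Concatenating the $\lambda^v$ by decreasing level gives a partition $\lambda$ with $N$ parts.

Consider semistandard tableaux of shape $\lambda$, with the alphabets ordered by decreasing level. The first $i$ letters always lie in the first $i$ rows. So the largest power of $t$ occurs exactly when each $\Xi_v$ fills the rows of $\lambda^v$. By Lemma~\ref{lem:schur}, the specialized polynomial $\Sch^q_{w_\lambda}$ has degree at most $\sum_v\omega(v)|\lambda^v|$, and its component of that degree is
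\begin{equation}\label{eq:top}
\prod_vs_{\lambda^v}(\Xi_v)=\mathbf m_0\prod_vs_{\nu^v}(\Xi_v).
\end{equation}
Here $\mathbf m_0$ is a monomial. It has a factor $x^{\omega(v)}$ for each pendant variable $x$ of $v$, and a factor $(q_2x_4)^{\omega(u)-\omega(v)}(q_1q_4x_3)^{\omega(v)}$ for each edge $uv$. Let
\[\mathbf m=\mathbf m_0\prod_{x\text{ pendant}}x\ \prod_{\alpha\in\mathcal E}\mathbf m_\alpha,\qquad\text{where}\quad \mathbf m_\alpha=\frac{q_1q_3q_4x_3}{q_2x_4}.\]
The exponents of $\mathbf m$ are nonnegative. Since $\deg\mathbf m_\alpha=2\omega(u)+2\omega(v)$, the degree of $\mathbf m$ is that of (\ref{eq:top}). So we may read its coefficient from (\ref{eq:top}). Note that $N$, $\lambda_1$, and all exponents are polynomially bounded.

\smallskip
\noindent{\bf Step 4: the coefficient.}
Let $f$ and $g$ be homogeneous symmetric polynomials. Then $\mathbf m_\alpha$ can occur in $f(\xi^\alpha)g(\eta^\alpha)$ only if both have degree $2$. To see this, compare total degrees in $q_1,q_4$, and then compare degrees in the grading $\deg x_i=1$, $\deg q_i=2$. We have
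\[h_1(\xi^\alpha)^2=x_3^2+2x_3x_4+x_4^2,\qquad h_2(\xi^\alpha)=x_3^2+x_3x_4+x_4^2-q_2-q_3.\]
The coefficients of $q_1q_4$ in $e_1(\eta^\alpha)^2$ and $e_2(\eta^\alpha)$ are
\[\frac{2(x_3x_4+q_3)}{q_2x_4^2}\qquad\text{and}\qquad\frac{x_3x_4}{q_2x_4^2}.\]
So the coefficient of $\mathbf m_\alpha$ in $f(\xi^\alpha)g(\eta^\alpha)$ is given by the table
\begin{equation}\label{eq:edge}
\begin{array}{c|cc}
 & g=e_1^2 & g=e_2\\ \hline
f=h_1^2 & 4 & 0\\
f=h_2 & 0 & -1
\end{array}
\end{equation}

For $v\in V^+$, we have $s_{\nu^v}=h_1h_{m_v-1}-h_{m_v}$. Take the coefficient of the product of the pendant variables of $v$, and then the part of degree $2$ in each $\xi^\alpha$. The result is
\[\mu(v)\prod_{\alpha\ni v}h_2(\xi^\alpha)+\sum_{\alpha\ni v}h_1(\xi^\alpha)^2\prod_{\alpha'\ni v,\ \alpha'\neq\alpha}h_2(\xi^{\alpha'}).\]
For $v\in V^-$, the same holds with $e$ and $\eta$ in place of $h$ and $\xi$.

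Thus each vertex either selects one of its edges, or selects none and contributes $\mu(v)$. By (\ref{eq:edge}), an edge contributes $4$ if both ends select it, $-1$ if neither does, and $0$ otherwise. The total is $(-1)^{|\mathcal E|}M(\Gamma,\mu)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

We use two theorems. Computing the permanent of a $0/1$ matrix is $\#\mathsf P$-hard \cite{Val}, and $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$ \cite{Toda}. The remaining devices are also known. Large entries are removed as in \cite{BH}, a permanent is recovered from signs as in \cite{Aar}, and equality tests are used as in \cite{CP}.

\begin{proof}
Let $B$ be an $r\times r$ integer matrix whose entries outside the last row are $0$ or $1$. The last row is given in binary. We first show that the sign of $\per B$ can be read from a single coefficient.

Suppose the last row has an entry $c$ in column $u$, with $|c|>1$. Let $|c|$ have $d$ binary digits. Form a digraph on $0,1,\ldots,d$ with arcs $i\to j$ for all $i<j$. Add a sink, with an arc from $i\geq1$ to the sink whenever $2^{i-1}$ occurs in the binary expansion of $|c|$. There are exactly $|c|$ paths from $0$ to the sink.

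Replace $c$ by $0$. Add a row and a column for each of $1,\ldots,d$, meeting in an entry $1$. Identify the vertex $0$ with the last row of $B$, which we keep last, and the sink with column $u$. For each arc $i\to j$, put the sign of $c$ in row $i$ and column $j$ if $i=0$, and put $1$ there otherwise. All other new entries are $0$. A nonzero term of the permanent uses either all of the new diagonal entries, or one path and the diagonal entries off that path. So the permanent is unchanged.

We may therefore assume that the last row has entries in $\{-1,0,1\}$. Let $\Gamma$ be the bipartite graph of the first $r-1$ rows. Put $\mu=0$ on rows and $\mu(u)=B_{ru}$ on columns. Then $M(\Gamma,\mu)=(-4)^{r-1}\per B$. To each isolated vertex, attach a path with two new vertices of weight $0$. Each such path multiplies $M(\Gamma,\mu)$ by $-4$. Proposition~\ref{prop:match} now produces a coefficient which is a known nonzero multiple of $\per B$.

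Next, let $A$ be a square $0/1$ matrix. By finding a perfect matching, we either learn that $\per A=0$ or permute columns so that all diagonal entries are $1$. Let $A_i$ be the northwest $i\times i$ submatrix, and let $P_i=\per A_i$. Then $P_1=1$ and $1\leq P_i\leq i!$. Suppose $P_{i-1}$ is known. Given an integer $c$, multiply the last row of $A_i$ by $P_{i-1}$ and then subtract $c$ from the last diagonal entry. The resulting matrix $B$ satisfies
\[\per B=P_{i-1}(P_i-c).\]

With an oracle for signs of coefficients, we find $P_2,P_3,\ldots$ in turn by binary search. This proves (1). With an oracle for vanishing, a nondeterministic machine can guess $P_2,P_3,\ldots$ and verify them in turn. So if vanishing lies in $\Sigma^{\mathsf p}_k$, then
\[\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}\subseteq\Sigma^{\mathsf p}_{k+1}.\]
This proves (2).

Finally, given a cancellation-free formula, a coefficient is nonzero exactly when some object has weight $\pm\mathbf m$. So nonvanishing lies in $\mathsf{NP}$, and (2) applies. A cancellation-free formula for $\G^q_w$ would give one for $\Sch^q_w$, by discarding the objects whose weights involve $\beta$ or $y$.
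\end{proof}

\end{document}
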